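\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem*{remark}{Remark}
\newcommand{\Hess}{\operatorname{Hess}}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\large\textbf{Local Solvability of Degenerate Monge-Amp\`{e}re
Equations without Nash-Moser Iteration}}

\bigskip

{\small
\noindent\textbf{Abstract.} We give a short proof of Khuri's local
existence theorem for Monge-Amp\`{e}re equations in the plane, and of its
applications to prescribed Gaussian curvature and to isometric embedding
near a nondegenerate critical point of the curvature. After the equation
has been differentiated many times in one direction, a single $L^{2}$
inequality for compactly supported functions suffices to apply Kakutani's
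fixed point theorem. Boundary value problems, regularization, and
Nash-Moser iteration are not needed. For data of class $C^{l}$, $l\geq 10$,
the solution is of class $C^{l-2}$.

\bigskip
\noindent\textit{Mathematics Subject Classification}: 35M10, 35J96, 53A05,
53B20}

\medskip
\noindent\hrulefill

\section{Introduction}

Which functions $K(u,v)$, given near the origin of $\mathbb{R}^{2}$, occur
locally as the Gaussian curvature of a graph $z=z(u,v)$? In analytic terms,
one asks for a local solution of
\begin{equation}\label{gauss}
z_{uu}z_{vv}-z_{uv}^{2}=K(1+|\nabla z|^{2})^{2}.
\end{equation}
Existence is classical if $K$ is analytic or $K(0)\neq 0$. C.-S. Lin proved
it for $K\geq 0$ \cite{Lin1} and for $K(0)=0$, $\nabla K(0)\neq 0$
\cite{Lin2}; the latter proof was simplified by Han \cite{Han1}. Certain
nonpositive $K$ are treated in \cite{HHL}, and changes of sign across one
curve in \cite{Han2,Kh2}. The book \cite{HH} gives an account of the
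subject. Nondegenerate critical points were treated by Khuri \cite{Kh}, who
obtained the following result with $l\geq 100$ and a surface of class
$C^{l-98}$.

\begin{theorem}\label{T1}
Let $K\in C^{l}$, $l\geq 10$, have a nondegenerate critical point at the
origin. Then near the origin $K$ is the Gaussian curvature of a $C^{l-2}$
graph.
\end{theorem}

A similar equation governs the local isometric embedding in
$\mathbb{R}^{3}$ of a metric $ds^{2}=\gamma_{ij}du^{i}du^{j}$ with
curvature $K$. By a classical computation (see \cite{HH}), if $\nabla z$ is
small then $ds^{2}-dz^{2}$ is flat exactly when
\begin{equation}\label{darboux}
\det(z_{ij}-\Gamma_{ij}^{k}z_{k})
=K\det(\gamma_{ij})\,(1-\gamma^{ij}z_{i}z_{j}).
\end{equation}
Euclidean coordinates for the flat metric, together with $z$, then form an
embedding. The next result appears in \cite{Kh} with $l\geq 102$ and an
embedding of class $C^{l-100}$.

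\begin{theorem}\label{T2}
Let $ds^{2}\in C^{l}$, $l\geq 12$, and let its curvature have a
nondegenerate critical point at the origin. Then a neighborhood of the
origin has a $C^{l-4}$ isometric embedding in $\mathbb{R}^{3}$.
\end{theorem}

Later work deals with curvature vanishing on two transversal curves
\cite{HK1,HK2} or on two tangent curves \cite{TYL}, by studying the
elliptic and hyperbolic regions separately. In the negative direction,
there are smooth Monge-Amp\`{e}re equations with no local $C^{3}$ solution
\cite{Kh3}, and a smooth metric with no smooth local isometric immersion in
$\mathbb{R}^{3}$ has been announced in \cite{OA}.

As in \cite{Kh}, both problems are viewed as instances of
\begin{equation}\label{MA}
\det\big(z_{ij}+a_{ij}(u,v,z,\nabla z)\big)=K(u,v)f(u,v,z,\nabla z).
\end{equation}
Here $a_{ij}(u,v,p,q)$ and $f(u,v,p,q)$ are defined near the origin of
$\mathbb{R}^{2}\times\mathbb{R}\times\mathbb{R}^{2}$, and
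\begin{equation}\label{hyp}
f>0,\qquad a_{ij}(0,0,p,q)=0,\qquad
\partial_{u,v}^{\alpha}a_{ij}(0)=0\quad\text{for }|\alpha|\leq 2.
\end{equation}
For \eqref{darboux} these conditions hold in coordinates with
$\Gamma_{ij}^{k}(0)=0$. Our purpose is to give a simple proof of the main
theorem of \cite{Kh}. That theorem is the following, with $l\geq 100$ and
$C^{l-98}$ in place of $l\geq 10$ and $C^{l-2}$.

\begin{theorem}\label{T3}
Let $K,a_{ij},f\in C^{l}$, $l\geq 10$, satisfy \eqref{hyp} and
$K(0)=|\nabla K(0)|=0$. If $\Hess K(0)$ is nonsingular or has a negative
eigenvalue, then \eqref{MA} has a $C^{l-2}$ solution near the origin.
\end{theorem}

\begin{remark}
We refer throughout to the arXiv version of \cite{Kh}. A positive
semidefinite Hessian of rank one is mentioned there in a remark, and is
included in the abstract of the journal version. That case is not part of
theorem \ref{T3}, and we make no claim about it when $K$ changes sign.
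\end{remark}

The proof in \cite{Kh} changes variables in the linearized equation, adds
a fourth order term, and solves boundary value problems in an infinite
strip by way of an auxiliary parabolic equation. It then proves uniqueness
through the identity of weak and strong solutions, derives Moser estimates,
and runs a Nash-Moser iteration. The case of a positive definite Hessian is
referred to \cite{Lin1}. We use none of these steps, and treat both cases
together.

Two observations make this possible. First, the basic $L^{2}$ estimate
tolerates arbitrary small first order terms. If the nonlinear equation is
differentiated $l$ times in one direction, all derivatives of order greater
than $l$ may therefore be placed in the linear operator. What remains is
bounded in $L^{2}$, so no derivatives are lost. Second, the solutions of a
linear equation form a convex set. A set-valued fixed point theorem thus
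makes uniqueness unnecessary, and with it all boundary conditions.

The scaling \eqref{scale} and the multiplier \eqref{mult} are taken from
\cite{Kh}, and the weight used in the elliptic case is standard (compare
\cite{HK1,TYL}). Differentiating an equation to make it quasilinear is a
classical device, and Kato \cite{Ka} showed for other problems that
coercive estimates at a fixed Sobolev level can replace Nash-Moser
iteration. The combination of duality with Kakutani's theorem is familiar
in control theory; see for instance \cite{FPZ}.

\medskip

We begin by reducing \eqref{MA} to a perturbation of a linear equation. A
linear change of the variables $(u,v)$ preserves the form of \eqref{MA} and
all hypotheses. We may therefore assume that
$\frac12 f(0)K_{vv}(0)=\kappa$, where $\kappa=-1$ if $\Hess K(0)$ has a
negative eigenvalue and $\kappa=1$ if it is positive definite. Put
\[
\rho=z_{uu}+a_{11},\qquad \sigma=z_{uv}+\tfrac12(a_{12}+a_{21}),\qquad
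k=Kf-\tfrac14(a_{12}-a_{21})^{2}.
\]
Where $\rho>0$, equation \eqref{MA} is equivalent to
\[
\Psi:=z_{vv}+a_{22}-\frac{\sigma^{2}+k}{\rho}=0.
\]
By \eqref{hyp} and the mean value theorem, $a_{ij}=o(|u|+|v|)$ as
$(u,v,p,q)\to 0$. Hence $k\geq 0$ near the origin if $\kappa=1$.

For small $\varepsilon>0$ substitute
\begin{equation}\label{scale}
u=\varepsilon^{4}x,\qquad v=\varepsilon^{2}y,\qquad
z=\tfrac12u^{2}+\tfrac{\kappa}{12}v^{4}+\varepsilon^{9}w(x,y).
\end{equation}
For the moment regard $x$, $y$, and
\[
\zeta=(\zeta_{0},\dots,\zeta_{4})=(w,w_{x},w_{y},w_{xx},w_{xy})
\]
as independent variables in $Q=[-\pi,\pi]\times[-1,1]\times[-R,R]^{5}$, and
let $O(\cdot)$ refer to the norm of $C^{l}(Q)$. The number $R$ depends only
on $l$ and is specified in \S4.

We have $v=O(\varepsilon^{2})$ and $u,z,z_{u},z_{v}=O(\varepsilon^{4})$. A
$C^{l}$ function of these five quantities with vanishing $2$-jet at the
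origin is $O(\varepsilon^{6})$. Indeed, in the chain rule each of its
derivatives of order $j$ is multiplied by $j$ factors of size
$\varepsilon^{2}$, and for $j\leq 3$ that derivative is itself bounded by
$C\varepsilon^{6-2j}$. By \eqref{hyp}, the second order Taylor polynomial of
$a_{ij}$ contains only products of one of $u,v$ with one of
$z,z_{u},z_{v}$. That of $Kf$ is $\kappa v^{2}$ plus multiples of $uv$ and
$u^{2}$. Consequently $a_{ij}=O(\varepsilon^{6})$ and
\[
k=\varepsilon^{4}\kappa y^{2}+O(\varepsilon^{6}),\qquad
\rho=1+\varepsilon w_{xx}+O(\varepsilon^{6}),\qquad
\sigma=\varepsilon^{3}w_{xy}+O(\varepsilon^{6}).
\]
Since $z_{vv}=\varepsilon^{4}\kappa y^{2}+\varepsilon^{5}w_{yy}$, we obtain
\[
\varepsilon^{-5}\Psi=w_{yy}+\kappa y^{2}w_{xx}+\widetilde F(x,y,\zeta),
\qquad \widetilde F=O(\varepsilon).
\]
Write $\widetilde F_{\nu}=\partial\widetilde F/\partial\zeta_{\nu}$.
Differentiation of $\Psi$ gives
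$\kappa y^{2}+\widetilde F_{3}=(\sigma^{2}+k)/(\varepsilon^{4}\rho^{2})$ and
$\widetilde F_{4}=-2\sigma/(\varepsilon^{2}\rho)$, so that
$\kappa y^{2}+\widetilde F_{3}-\frac14\widetilde F_{4}^{2}
=k/(\varepsilon^{4}\rho^{2})$.

Take $\chi\in C_{c}^{\infty}(-\pi,\pi)$ with $0\leq\chi\leq1$ and $\chi=1$
on $[-1,1]$, and extend $F=\chi(x)\widetilde F$ periodically in $x$. Then
$|F|_{C^{l}}\leq C\varepsilon$, and
\begin{equation}\label{sign}
\kappa y^{2}+F_{3}-\tfrac14F_{4}^{2}\geq
\chi\,\big(\kappa y^{2}+\widetilde F_{3}-\tfrac14\widetilde F_{4}^{2}\big)
\geq0\qquad\text{if }\kappa=1.
\end{equation}
It now suffices to find, for some small $\varepsilon$, a $C^{l-2}$ solution
of
\begin{equation}\label{red}
L_{0}w+F[w]=0\quad\text{in }\
\Omega=(\mathbb{R}/2\pi\mathbb{Z})\times(-1,1),
\end{equation}
where $L_{0}=\partial_{y}^{2}+\kappa y^{2}\partial_{x}^{2}$ and
$F[w]=F(x,y,w,w_{x},w_{y},w_{xx},w_{xy})$.

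In \S2 we solve small linear perturbations of $L_{0}$ in $L^{2}(\Omega)$,
and in \S3 we recover $y$-derivatives of the solution from the equation.
The differentiated nonlinear term is estimated in \S4. The fixed point
argument is given in \S5.

\section{Linear Existence Theory}

Denote the norm and inner product of real $L^{2}(\Omega)$ by $\|\cdot\|$
and $(\cdot,\cdot)$. Consider
\[
L=L_{0}+B,\qquad
B=b_{1}\partial_{x}+b_{2}\partial_{y}+b_{3}\partial_{x}^{2}
+b_{4}\partial_{x}\partial_{y}.
\]
In this section and the next we assume that the following derivatives are
continuous on $\overline\Omega$ and satisfy
\begin{equation}\label{A1}
|\partial_{x}^{i}\partial_{y}^{j}b_{\nu}|\leq\delta\leq 1
\qquad\text{for } j\leq3,\ i+j\leq5.
\end{equation}
We put $b=\frac12b_{4}$ and $a=\kappa y^{2}+b_{3}-b^{2}$, and assume also
that
\begin{equation}\label{A2}
a\geq0\qquad\text{if }\kappa=1.
\end{equation}
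In these two sections all constants are absolute, and $O(\delta)$ denotes a
quantity bounded in absolute value by $C\delta$. Let $L^{*}$ be the formal
adjoint of $L$.

\begin{lemma}[Basic Estimate]\label{basic}
If $\delta$ is sufficiently small, then $\|\phi\|\leq C\|L^{*}\phi\|$ for
all $\phi\in C_{c}^{\infty}(\Omega)$.
\end{lemma}

\begin{proof}
Let $Y=\partial_{y}+b\,\partial_{x}$. Expanding $L^{*}$ gives
\[
L^{*}\phi=P\phi+c\phi_{x}+d\,Y\phi+e\phi,\qquad
P\phi=Y^{2}\phi+(a\phi_{x})_{x},
\]
where $c,c_{x},d,e=O(\delta)$. We use the multiplier
$M\phi=g\phi+2hY\phi$, with $h=0$ and $g=y^{2}-2$ if $\kappa=1$, and with
\begin{equation}\label{mult}
h=\tfrac12Ya,\qquad g=Yh-a\qquad\text{if }\kappa=-1.
\end{equation}
In the latter case $h$ and $g$ differ from $-y$ and $y^{2}-1$ by
$O(\delta)$ in $C^{1}$. Thus in both cases $g$ and $h$ are bounded, and
\begin{equation}\label{gh}
\begin{gathered}
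g_{x},h_{x}=O(\delta),\qquad Yg=2y+O(\delta),\qquad
-g-Yh=2-y^{2}+O(\delta),\\
Y(ah)-ga\geq\tfrac12(a^{2}+h^{2}).
\end{gathered}
\end{equation}
To check the inequality, note that its left side equals $a^{2}+2h^{2}$ if
$\kappa=-1$, and equals $(2-y^{2})a$ with $0\leq a\leq2$ if $\kappa=1$. Set
\[
E=\int_{\Omega}\big[\phi^{2}+(Y\phi)^{2}+(a^{2}+h^{2})\phi_{x}^{2}\big].
\]

We have $(Y\phi)_{x}=Y(\phi_{x})+b_{x}\phi_{x}$, and
$\int Y\psi=-\int b_{x}\psi$ for compactly supported $\psi$. Integration by
parts with these two rules gives
\begin{align*}
(P\phi,M\phi)={}&\int_{\Omega}\Big[(-g-Yh)(Y\phi)^{2}
+\big(Y(ah)-ga\big)\phi_{x}^{2}-(Yg)\,\phi\,Y\phi\Big]\\
&-\int_{\Omega}\Big[b_{x}\big(h(Y\phi)^{2}+ah\phi_{x}^{2}+g\phi\,Y\phi\big)
+a\phi_{x}\big(g_{x}\phi+2h_{x}Y\phi\big)\Big].
\end{align*}
The second integral is $O(\delta)E$. In the first,
\[
-\int_{\Omega}(Yg)\,\phi\,Y\phi=-\int_{\Omega}y\,Y(\phi^{2})+O(\delta)E
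=\int_{\Omega}\phi^{2}+O(\delta)E.
\]
Hence $(P\phi,M\phi)\geq(\frac12-C\delta)E$ by \eqref{gh}. The lower order
terms contribute $(d\,Y\phi+e\phi,M\phi)=O(\delta)E$ and
\[
(c\phi_{x},M\phi)=\int_{\Omega}\Big[-\tfrac12(cg)_{x}\phi^{2}
+2c\,(h\phi_{x})\,Y\phi\Big]=O(\delta)E.
\]
For small $\delta$ we conclude that
$\frac14E\leq(L^{*}\phi,M\phi)\leq C\|L^{*}\phi\|E^{1/2}$.
\end{proof}

For $U\in L^{2}(\Omega)$ we understand $LU$ as the distribution
$\phi\mapsto(U,L^{*}\phi)$, and similarly for $BU$.

\begin{theorem}\label{exist}
If $\delta$ is sufficiently small, then for every $G\in L^{2}(\Omega)$
there is $U\in L^{2}(\Omega)$ with $LU=G$ and $\|U\|\leq C\|G\|$.
\end{theorem}

\begin{proof}
By lemma \ref{basic}, $L^{*}\phi\mapsto(G,\phi)$ is a well-defined linear
functional of norm at most $C\|G\|$ on the subspace
$L^{*}C_{c}^{\infty}(\Omega)$ of $L^{2}(\Omega)$. Let $U$ be its Riesz
representative in the closure of that subspace.
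\end{proof}

\section{Linear Regularity}

The lines $y=\text{const}$ are noncharacteristic for $L$, so a derivative
of $U$ in $y$ costs no more than a derivative in $x$. This principle is
known as partial hypoellipticity \cite{Ho}. We prove the elementary version
that we need.

For $t\in\mathbb{Z}$, let $\mathcal{H}^{t}$ be the space of distributions
$U=\sum_{n}U_{n}(y)e^{inx}$ with
\[
\|U\|_{t}^{2}=2\pi\sum_{n\in\mathbb{Z}}(1+|n|)^{2t}
\int_{-1}^{1}|U_{n}|^{2}\,dy<\infty.
\]
Thus $t$ counts derivatives in $x$ only. If $t\geq0$ and
$\beta,\partial_{x}\beta,\dots,\partial_{x}^{t}\beta$ are bounded by
$\delta$, then multiplication by $\beta$ has norm at most $C_{t}\delta$ on
$\mathcal{H}^{t}$, and hence by duality on $\mathcal{H}^{-t}$. Define
\[
N_{j}(U)=\sum_{i=0}^{j}\|\partial_{y}^{i}U\|_{-i}.
\]
All these norms are lower semicontinuous under convergence in the sense of
distributions.

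\begin{lemma}\label{prod}
If $0\leq j\leq3$ and $N_{j+1}(U)<\infty$, then
\[
\|\partial_{y}^{j}(BU)\|_{-j-2}\leq C\delta N_{j+1}(U),\qquad
\|\partial_{y}^{j}(y^{2}U_{xx})\|_{-j-2}\leq CN_{j+1}(U).
\]
\end{lemma}

\begin{proof}
By lower semicontinuity we may assume that the Fourier series of $U$ is
finite. Then $\partial_{y}^{j}(BU)$ is a sum of terms
$(\partial_{y}^{j-i}b_{\nu})\,\partial_{y}^{i}Z$, where $0\leq i\leq j$ and
$Z$ is one of $U_{x},U_{y},U_{xx},U_{xy}$. The second factor satisfies
$\|\partial_{y}^{i}Z\|_{-i-2}\leq N_{j+1}(U)$. By \eqref{A1}, the
$x$-derivatives of the first factor up to order $i+2$ are bounded by
$\delta$. This proves the first inequality, and the second follows in the
same way.
\end{proof}

\begin{theorem}\label{reg}
If $U,G\in L^{2}(\Omega)$ and $LU=G$, then
\[
N_{5}(U)\leq C\Big(\|U\|+\sum_{j=0}^{3}\|\partial_{y}^{j}G\|_{-j-2}\Big).
\]
\end{theorem}

\begin{proof}
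We start with an inequality in one variable. If $p,q,r\in L^{2}(-1,1)$ and
$(p'+q)'=r$, then for each integer $m\geq1$,
\begin{equation}\label{oned}
\|p'\|_{L^{2}}\leq
C\big(m\|p\|_{L^{2}}+\|q\|_{L^{2}}+m^{-1}\|r\|_{L^{2}}\big).
\end{equation}
For $m=1$, fix $\psi\in C_{c}^{\infty}(-1,1)$ with integral $1$, and note
that $p'+q$ differs from the constant
$\int(p'+q)\psi=\int(q\psi-p\psi')$ by at most $C\|r\|_{L^{2}}$. For
general $m$, rescale this case to each of $m$ equal subintervals and add
the squares.

Now write $LU=G$ as $(U_{y}+V)_{y}=W$, where
\begin{align*}
V&=b_{4}U_{x}+b_{2}U,\\
W&=G-(\kappa y^{2}+b_{3})U_{xx}+(\partial_{y}b_{4}-b_{1})U_{x}
+(\partial_{y}b_{2})U.
\end{align*}
Apply \eqref{oned} to the Fourier coefficients $U_{n},V_{n},W_{n}$ with
$m=1+|n|$, divide by $m$, and sum the squares. The result is
\[
\|U_{y}\|_{-1}\leq C(\|U\|+\|V\|_{-1}+\|W\|_{-2})\leq C(\|U\|+\|G\|_{-2}),
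\]
which bounds $N_{1}(U)$. Since $U_{yy}=G-\kappa y^{2}U_{xx}-BU$, lemma
\ref{prod} then gives
\[
N_{j+2}(U)\leq C\big(N_{j+1}(U)+\|\partial_{y}^{j}G\|_{-j-2}\big)
\]
successively for $j=0,1,2,3$.
\end{proof}

\section{The Nonlinear Estimate}

From now on constants may depend on $l$ and on the data in \eqref{MA}, but
not on $\varepsilon$ or $w$. We will differentiate \eqref{red} by means of
\[
D=\tfrac12+\partial_{x}^{l}.
\]
The constant term makes $D$ invertible. Indeed $|\frac12+(in)^{l}|$ is
comparable to $(1+|n|)^{l}$ for $n\in\mathbb{Z}$, so
$D:\mathcal{H}^{t+l}\to\mathcal{H}^{t}$ is an isomorphism for every $t$. It
commutes with $\partial_{y}$ and with $L_{0}$. Let
\[
\mathcal{B}=\{w\in L^{2}(\Omega)\mid N_{5}(Dw)\leq1\}.
\]
There is a constant $R$, depending only on $l$, such that all
$w\in\mathcal{B}$ satisfy
\begin{align}
\|\partial_{x}^{i}\partial_{y}^{j}w\|&\leq R
\qquad\text{for } j\leq5,\ i+j\leq l,\label{L2}\\
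|\partial_{x}^{i}\partial_{y}^{j}w|_{C^{0}(\overline\Omega)}&\leq R
\qquad\text{for } j\leq4,\ i+j\leq l-2.\label{sup}
\end{align}
Here \eqref{sup}, including the continuity of these derivatives, follows
from \eqref{L2} and the inequality
$|\psi|_{C^{0}}\leq C(\|\psi\|+\|\psi_{x}\|+\|\psi_{y}\|+\|\psi_{xy}\|)$,
which is the one-dimensional Sobolev inequality applied in each variable.
This is the $R$ used in \S1, so $F[w]$ is defined for all
$w\in\mathcal{B}$.

For $w\in\mathcal{B}$, let $B_{w}$ be the operator $B$ with coefficients
\begin{equation}\label{Bw}
\begin{aligned}
b_{1}&=F_{1}[w]+l\,\partial_{x}(F_{3}[w]),&\qquad b_{3}&=F_{3}[w],\\
b_{2}&=F_{2}[w]+l\,\partial_{x}(F_{4}[w]),& b_{4}&=F_{4}[w].
\end{aligned}
\end{equation}
These involve derivatives of $w$ of total order at most $3$, and of order
at most $1$ in $y$. The derivatives in \eqref{A1} therefore involve
derivatives of $w$ of total order at most $8\leq l-2$, and of order at most
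$4$ in $y$. By \eqref{sup}, condition \eqref{A1} holds with
$\delta=C\varepsilon$. Condition \eqref{A2} is \eqref{sign}. Thus for small
$\varepsilon$ the results of \S2 and \S3 apply to $L_{0}+B_{w}$, uniformly
in $w\in\mathcal{B}$.

\begin{lemma}\label{cont}
The set $\mathcal{B}$ is convex and compact in $L^{2}(\Omega)$. If
$w^{m},\bar w^{m}\in\mathcal{B}$ converge in $L^{2}(\Omega)$ to $w,\bar w$,
then $F[w^{m}]\to F[w]$ and $B_{w^{m}}D\bar w^{m}\to B_{w}D\bar w$ as
distributions.
\end{lemma}

\begin{proof}
Convexity is clear, and $\mathcal{B}$ is closed by lower semicontinuity.
It is bounded in $C^{4}(\overline\Omega)$ by \eqref{sup}. By the
Arzel\`{a}-Ascoli theorem it is compact, and $w^{m}\to w$ in $C^{3}$. Hence
$F[w^{m}]$ and the coefficients of $B_{w^{m}}$ converge uniformly. The
coefficients are bounded in $C^{3}$, so they converge in $C^{2}$. It
follows that $B_{w^{m}}^{*}\phi\to B_{w}^{*}\phi$ in $L^{2}$ for every test
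function $\phi$. Since $\|D\bar w^{m}\|\leq1$, we also have
$D\bar w^{m}\to D\bar w$ weakly in $L^{2}$. Therefore
$(D\bar w^{m},B_{w^{m}}^{*}\phi)\to(D\bar w,B_{w}^{*}\phi)$.
\end{proof}

The coefficients \eqref{Bw} are chosen so that the derivatives of $w$ of
order greater than $l$ cancel in
\[
G_{w}=B_{w}Dw-D(F[w]).
\]

\begin{proposition}\label{nonlin}
For all $w\in\mathcal{B}$,
\[
\|G_{w}\|+\sum_{j=0}^{3}\|\partial_{y}^{j}G_{w}\|_{-j-2}\leq C\varepsilon.
\]
\end{proposition}

\begin{proof}
The partial sums of the Fourier series of $w$ lie in $\mathcal{B}$ and
converge to $w$. By lemma \ref{cont} and lower semicontinuity, we may thus
assume that this series is finite. The chain rule then applies classically
in what follows.

Let $\partial^{\alpha}=\partial_{x}^{i}\partial_{y}^{j}$ with $j\leq3$ and
$i+j\leq l$. Then $\partial^{\alpha}(F[w])$ is a sum of terms
\[
(\partial^{\beta}F)[w]\;\partial^{\alpha_{1}}\zeta_{\nu_{1}}\cdots
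\partial^{\alpha_{r}}\zeta_{\nu_{r}},\qquad
|\beta|\leq l,\quad r\geq0,\quad \alpha_{1}+\dots+\alpha_{r}\leq\alpha,
\]
where $\zeta=(w,w_{x},w_{y},w_{xx},w_{xy})$. The first factor is bounded by
$C\varepsilon$. Each factor with $|\alpha_{\mu}|\leq l-4$ is bounded by
\eqref{sup}, and since $2(l-3)>l$ there is at most one other factor. By
\eqref{L2}, the term has $L^{2}$ norm at most $C\varepsilon$ unless it
contains a derivative of $w$ of order greater than $l$. Call such a term
exceptional.

If $i+j\leq l-2$ there are no exceptional terms. Hence for $j\leq3$,
\[
\|\partial_{y}^{j}D(F[w])\|_{-j-2}\leq
C\|\partial_{y}^{j}(F[w])\|_{l-j-2}\leq C\varepsilon.
\]
Lemma \ref{prod} gives the same bound for
$\|\partial_{y}^{j}(B_{w}Dw)\|_{-j-2}$. This takes care of the sum over
$j$.

It remains to bound $\|G_{w}\|$. In $\partial_{x}^{l}(F[w])$, the terms in
which some $\zeta_{\nu}$ is differentiated at least $l-1$ times add up to
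\[
\sum_{\nu=0}^{4}\Big(F_{\nu}[w]\,\partial_{x}^{l}\zeta_{\nu}
+l\,\partial_{x}(F_{\nu}[w])\,\partial_{x}^{l-1}\zeta_{\nu}\Big).
\]
The exceptional terms come from the first summand for $\nu=1,2,3,4$ and
from the second for $\nu=3,4$. By \eqref{Bw} their sum is exactly
$B_{w}\partial_{x}^{l}w$. Thus both brackets in
\[
G_{w}=\big[B_{w}\partial_{x}^{l}w-\partial_{x}^{l}(F[w])\big]
+\tfrac12\big[B_{w}w-F[w]\big]
\]
have $L^{2}$ norm at most $C\varepsilon$.
\end{proof}

\section{The Fixed Point Procedure}

We use Kakutani's fixed point theorem in its Banach space form, due to
Bohnenblust and Karlin.

\begin{theorem}[\cite{BK,Gl}]\label{kak}
Let $\mathcal{B}$ be a nonempty compact convex subset of a Banach space.
For each $w\in\mathcal{B}$ let $S(w)$ be a nonempty convex subset of
$\mathcal{B}$, and suppose that the graph
$\{(w,\bar w)\mid\bar w\in S(w)\}$ is closed. Then $w\in S(w)$ for some
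$w\in\mathcal{B}$.
\end{theorem}

\begin{proof}[Proof of theorem \ref{T3}]
With $\mathcal{B}\subset L^{2}(\Omega)$ as in \S4, define
\[
S(w)=\{\bar w\in\mathcal{B}\mid(L_{0}+B_{w})D\bar w=G_{w}\}.
\]
This set is convex, and the graph of $S$ is closed by lemma \ref{cont}. By
theorems \ref{exist} and \ref{reg} and proposition \ref{nonlin}, the
equation $(L_{0}+B_{w})U=G_{w}$ has a solution with
$N_{5}(U)\leq C\varepsilon$. Fix $\varepsilon$ so small that
$C\varepsilon\leq1$. Then $D^{-1}U\in S(w)$, so $S(w)$ is nonempty.

Theorem \ref{kak} now provides $w\in\mathcal{B}$ with
\[
(L_{0}+B_{w})Dw=B_{w}Dw-D(F[w]),
\]
that is, $D(L_{0}w+F[w])=0$. Since $D$ is injective, $w$ solves
\eqref{red}.

Finally we show that $w\in C^{l-2}$. Suppose that all derivatives of $w$ of
total order at most $l-2$, and of order at most $j$ in $y$, are continuous.
By \eqref{sup} this holds for $j=4$. Apply
$\partial_{x}^{i}\partial_{y}^{j-1}$, where $i+j+1\leq l-2$, to
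\[
w_{yy}=-\kappa y^{2}w_{xx}-F[w].
\]
Only derivatives already known to be continuous appear on the right (the
chain rule is justified by mollifying $w$). Hence
$\partial_{x}^{i}\partial_{y}^{j+1}w$ is continuous. By induction
$w\in C^{l-2}$, and \eqref{scale} gives a $C^{l-2}$ solution of \eqref{MA}
for $|u|<\varepsilon^{4}$, $|v|<\varepsilon^{2}$.
\end{proof}

\begin{proof}[Proof of theorems \ref{T1} and \ref{T2}]
These theorems allow the classical case $K(0)\neq0$, so we first check that
the conclusion of theorem \ref{T3} holds there too. After a dilation we
have $K(0)f(0)=\kappa=\pm1$. In place of \eqref{scale} substitute
\[
u=\varepsilon^{2}x,\qquad v=\varepsilon^{2}y,\qquad
z=\tfrac12(u^{2}+\kappa v^{2})+\varepsilon^{5}w.
\]
Then $a_{ij}$ and $k-\kappa$ are $O(\varepsilon^{2})$ in $C^{l}(Q)$, and
$\varepsilon^{-1}\Psi=w_{yy}+\kappa w_{xx}+O(\varepsilon)$. We arrive at
\eqref{red} with $\kappa$ in place of $\kappa y^{2}$, so that
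$a=\kappa+O(\delta)$ and \eqref{A2} is automatic. The form of this
coefficient mattered otherwise only in verifying \eqref{gh}. Those
conditions now hold with $h=0$, $g=y^{2}-2$ if $\kappa=1$, and with
$h=-2y$, $g=y^{2}$ if $\kappa=-1$. The rest of the proof is unchanged.

Theorem \ref{T1} follows by taking $a_{ij}=0$ and $f=(1+|q|^{2})^{2}$. For
theorem \ref{T2}, make $\Gamma_{ij}^{k}(0)=0$ by a quadratic change of
coordinates. The data in \eqref{darboux} are of class $C^{l-2}$, so we
obtain a solution $z\in C^{l-4}$ with small gradient. Then $ds^{2}-dz^{2}$
is a flat metric of class $C^{l-5}$. Near the origin it has a parallel
orthonormal coframe of class $C^{l-5}$. Parallel one-forms are closed, so
this coframe is $dX_{1},dX_{2}$ with $X_{1},X_{2}\in C^{l-4}$. The map
$(X_{1},X_{2},z)$ is the required embedding.
\end{proof}

\end{document}
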